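\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\epsilon}
\def\la{\lambda}
\def\mon{\operatorname{mon}}

\begin{document}

\title[Periodic and integrable cube recurrences]{The classification of periodic and integrable cube recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin proved that the cube recurrence is periodic in a triangle and linearizable in a cylinder. We extend these results to classification theorems. We consider recurrences on tripartite graphs that have the Laurent property and whose exchange polynomials are sums of two or more pairwise coprime monomials of arbitrary degrees. If not all of these polynomials are binomials, then the recurrence is periodic if and only if it is the cube recurrence in a triangle. If none of them is a binomial, then it has zero algebraic entropy if and only if it is the cube recurrence on a flat triangle, annulus, M\"obius band, torus or Klein bottle, and it is linearizable exactly in the first three cases.
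\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{cube recurrence}, or discrete BKP equation, goes back to Miwa~\cite{Miwa} and Propp~\cite{Propp}. Its exchange relations have three terms, where those of a cluster algebra have two. Its values are nevertheless Laurent polynomials~\cite{FZ,CS,HS}.

For two-term relations there is a well developed theory of periodic and integrable dynamics. Keller~\cite{Keller} proved Zamolodchikov periodicity for pairs of Dynkin diagrams. Galashin and Pylyavskyy~\cite{GP1} then found all bipartite recurrent quivers with a periodic $T$-system, and Chin~\cite{Chin} extended their list beyond the simply laced case. The quivers whose $T$-systems can be linearizable, or can have zero algebraic entropy, were classified in~\cite{GP2,GP3}. The octahedron recurrences in a rectangle, a cylinder and a torus form only a small part of these lists.

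Galashin~\cite{Gal} found the counterparts of these three examples for the cube recurrence. He showed that it is periodic in a triangle, as conjectured by Henriques~\cite{Henriques}, that it is linearizable in a cylinder, and that it has zero entropy in a torus. By analogy with $T$-systems one may expect many more periodic examples, for instance of types $D$ and $E$, or with four or more terms, or with a mixture of two-term and three-term relations.

We show that there are none. We work with arbitrary tripartite graphs and impose no bound on the number of terms or on their degrees. The Laurent property takes the place of the assumption that a quiver is recurrent. In this class, \emph{Galashin's triangles are the only periodic systems that are not purely binomial} (Theorem~\ref{thm:periodic}). Among the systems with no binomial relation we also find all linearizable ones and all of zero entropy (Theorem~\ref{thm:integrable}).

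Two tools come from earlier work. The use of subadditive labelings to control growth follows~\cite{GP1,GP2,GP3}. The substitution with which we test the Laurent property is the one in the Caterpillar Lemma~\cite{FZ} and in the mutation rule of Laurent phenomenon algebras~\cite{LP}. Alman, Cuenca and Huang~\cite{ACH} used it to classify seeds of period one with two or three variables. Our main step is to turn this test into a small matrix attached to each vertex, from which the neighborhood of the vertex can be read off.

\section{Main results}

\subsection{Tripartite systems}
All monomials below have coefficient $1$.

\begin{definition}
A \emph{tripartite system} consists of a finite connected simple graph with vertex set $V$, $|V|\geq2$, a proper coloring $v\mapsto\e_v\in\{0,1,2\}$, and a polynomial $F_v$ for each $v\in V$ such that
\begin{itemize}
\item $F_v$ is a sum of at least two pairwise coprime monomials;
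\item the variable $x_u$ occurs in $F_v$ if and only if $u$ is adjacent to $v$.
\end{itemize}
The \emph{values} of the system are the rational functions $f_v(t)$, $t\equiv\e_v\pmod 3$, given by $f_v(\e_v)=x_v$ and
\begin{equation}\label{eq:rec}
f_v(t+3)f_v(t)=F_v\big|_{x_u=f_u(t_u)},\qquad t_u\in\{t+1,t+2\},\quad t_u\equiv\e_u \pmod 3.
\end{equation}
\end{definition}

Only the monomial $1$ can be repeated in $F_v$. We collect its copies into one constant and call the resulting summands the \emph{terms} of $F_v$. The vertex $v$ is \emph{binomial} if $F_v$ has exactly two terms.

A \emph{cluster} is a collection of values $(f_v(t_v))_{v\in V}$ with $|t_u-t_v|\leq2$ for all adjacent $u,v$. Any cluster can serve as initial data for~\eqref{eq:rec}.

\begin{definition}
A tripartite system
\begin{itemize}
\item has the \emph{Laurent property} if each value is a Laurent polynomial with integer coefficients in each cluster;
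\item is \emph{periodic} if there is $N>0$ with $f_v(t+3N)=f_v(t)$ for all $v$ and $t$;
\item is \emph{linearizable} if each sequence $(f_v(\e_v+3\ell))_{\ell\geq0}$ satisfies, for large $\ell$, a nontrivial linear recurrence with coefficients in $\Z[x_u^{\pm1}:u\in V]$.
\end{itemize}
Let the degree of a Laurent polynomial be the largest $\ell^1$-norm of its exponent vectors. A system with the Laurent property has \emph{zero algebraic entropy} if $\deg f_v(t)=e^{o(t)}$ as $t\to+\infty$ for all $v$.
\end{definition}

The $T$-system of a connected bipartite recurrent quiver is a tripartite system with the Laurent property. It uses only two colors, and all of its vertices are binomial.

Given $\la:V\to\R_{>0}$, the \emph{weight} of a term $c\prod x_u^{a_u}$ is $\sum a_u\la_u$. We call $\la$ a \emph{subadditive labeling} if for all $v$ each term of $F_v$ has weight at most $2\la_v$. It is \emph{strictly subadditive} if all these inequalities are strict.

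\subsection{Cube recurrence on a flat surface}
A \emph{flat surface} is a compact connected surface with a simplicial triangulation and a proper $3$-coloring of its vertices, such that each interior vertex lies in six triangles and each boundary vertex lies in three triangles or in one. List the neighbors $u_1,u_2,\dots$ of a vertex $v$ in order along its link. In these three cases we put, respectively,
\begin{equation}\label{eq:flat}
F_v=x_{u_1}x_{u_4}+x_{u_2}x_{u_5}+x_{u_3}x_{u_6},\qquad x_{u_1}x_{u_4}+x_{u_2}+x_{u_3},\qquad x_{u_1}+x_{u_2}+1.
\end{equation}
This tripartite system is the \emph{cube recurrence on the surface}.

Flat surfaces are easy to list. Make every triangle equilateral. By the Gauss--Bonnet formula, the number of vertices that lie in one triangle is three times the Euler characteristic. If there are such vertices, the surface is a disc with three of them. Its developing map sends the boundary bijectively to the boundary of an equilateral triangle, so the surface is that \emph{triangle}. Otherwise it is an \emph{annulus} or a \emph{M\"obius band}, covered by a straight strip of the triangular lattice, or a \emph{torus} or a \emph{Klein bottle}, covered by the whole lattice. An annulus is the quotient of the strip by a translation whose length is divisible by $3$.

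The triangles and annuli are the sets of non-boundary vertices of the triangles $\Delta_m$, $m\geq4$, and of the cylinders of width $m\geq 3$ in~\cite{Gal}. The coloring is the one used there up to a permutation of the colors, which amounts to a reflection and a shift of time. We use the following results.

\begin{theorem}[{\cite[Theorems~2.3, 2.5 and Section~4.4]{Gal}}]\label{thm:Gal}
The cube recurrence on a triangle is periodic. The cube recurrence on an annulus is linearizable, and its values are Laurent polynomials in the $x_v$.
\end{theorem}

\subsection{Periodic systems}
\begin{theorem}\label{thm:periodic}
Consider a tripartite system with the Laurent property in which at least one vertex is not binomial. The following are equivalent:
\begin{enumerate}
\item the system is periodic;
\item it has a strictly subadditive labeling;
\item it is the cube recurrence on a triangle.
\end{enumerate}
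\end{theorem}

For subsets of the lattice, the Laurent property alone already forces a triangle.

\begin{corollary}\label{cor:planar}
Let $\Omega$ be a finite connected set of at least two vertices of the triangular lattice. Run the cube recurrence on $\Omega$, keeping all values outside $\Omega$ equal to $1$. If this system has the Laurent property, then $\Omega$ is the vertex set of an equilateral triangle with sides on lattice lines.
\end{corollary}

\subsection{Integrable systems}
\begin{theorem}\label{thm:integrable}
Consider a tripartite system with the Laurent property and with no binomial vertices.
\begin{enumerate}
\item It has zero algebraic entropy if and only if it is the cube recurrence on a flat surface.
\item It is linearizable if and only if it is the cube recurrence on a triangle, an annulus or a M\"obius band.
\end{enumerate}
\end{theorem}

\begin{remark}
The cube recurrence on a flat surface does have the Laurent property, although the proofs below do not use this. For tori and Klein bottles one specializes~\cite[Theorem~1.2]{FZ}. For annuli and M\"obius bands one first applies the degeneration of~\cite[Section~4.4]{Gal} to the given cluster. For a triangle, the clusters correspond to pseudoline arrangements as in~\cite[Section~3.2]{Gal}, and~\cite[Theorem~1]{HS} applies.
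\end{remark}

\subsection{Examples}
\begin{example}
Let $V=\Z/9\Z$, $\e_i\equiv i\pmod3$ and $F_i=x_{i-2}x_{i+2}+x_{i-1}+x_{i+1}$. This is the cube recurrence on a M\"obius band. It is linearizable and not periodic.
\end{example}

\begin{example}
Take three vertices $u,v,w$ with $F_u=x_v^2+x_w^2+1$, and similarly for $v$ and $w$. This system has the Laurent property by~\cite[Theorem~1.10]{FZ}. The constant labeling is subadditive, and yet the entropy is positive.
\end{example}

\begin{example}\label{ex:K33}
Theorem~\ref{thm:periodic} is false without the Laurent property. Take the graph $K_{3,3}$ with variables $x_1,x_2,x_3$ of color $0$ and $y_1,y_2,y_3$ of color $1$, and let each $F_v$ be the sum of the three neighbors of $v$. Put $s=\sum x_i$ and $r=\sum y_i$. The step $t\mapsto t+3$ inverts all ratios $x_i/x_j$ and $y_i/y_j$, so it preserves $\alpha=s\sum x_i^{-1}$ and $\beta=r\sum y_i^{-1}$. It sends $(s,r)$ to $(\alpha r/s,\alpha\beta/s)$, and this map has order three. Hence $f_v(t+18)=f_v(t)$.
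\end{example}

We do not know whether an example like the last one exists among the sets $\Omega$ of Corollary~\ref{cor:planar}. We also do not classify purely binomial systems, or systems of zero entropy that have vertices of both kinds.

\section{The Laurent property at a vertex}\label{sec:local}

From now on all systems have the Laurent property. We write $u$ for the variable $x_u$.

\subsection{Simple polynomials}
Call a real polynomial \emph{simple} if it has at least two terms, its coefficients are positive, and its monomials are pairwise coprime. Distinct pairwise coprime monomials have affinely independent exponent vectors. Write $P\sim Q$ if $P/Q$ is a nonzero real multiple of a Laurent monomial.

\begin{lemma}\label{lem:simple}
\leavevmode
\begin{enumerate}
\item[(a)] A Laurent polynomial with at least three terms and with affinely independent exponent vectors is irreducible over $\C$.
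\item[(b)] If $P_1\cdots P_r\sim Q_1\cdots Q_s$ and all factors are simple, then $r=s$ and, after reordering, each $P_i$ is a scalar multiple of $Q_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Divide by one term and pull back along a suitable finite covering of the torus. The polynomial becomes $1+u_1^N+\dots+u_p^N$ with $p\geq2$, which is irreducible.

(b) The Newton polytope of a divisor of a two-term polynomial is a segment or a point. So by~(a) the factors with three or more terms can be matched and cancelled. Each remaining factor is $\sim u^d+c$, where $c>0$ and $u$ is a Laurent monomial with a primitive exponent vector. Factors with non-parallel Newton segments are coprime, so we may assume that $u$ is the same for all of them. Choose a factor with the largest $d$. Its root $c^{1/d}e^{\pi \mathrm{i}/d}$ is a root of $u^{d'}+c'$ with $d'\leq d$ and $c'>0$ only if $(d',c')=(d,c)$. Thus this factor occurs on both sides. Cancel it and use induction.
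\end{proof}

\subsection{The matrix of a vertex}
Fix a vertex $v$. We call the other vertices of color $\e_v$ the \emph{$o$-variables}, and the vertices of the two remaining colors the \emph{$y$-variables} and the \emph{$z$-variables}. Every statement below remains true when $y$ and $z$ are interchanged. List the terms of $F_v$ as
\[F_v=\sum_{i=1}^k c_iY_iZ_i,\]
where $Y_i$ is a monomial in $y$, $Z_i$ is a monomial in $z$, and $c_i=1$ unless $Y_iZ_i=1$. For each $y$- or $z$-variable $u$, put $P_u=F_u|_{v=0}$. Let $A_i$ be obtained from $Y_i$ by replacing each $y$ with $P_y$, and let $B_i$ be obtained from $Z_i$ by replacing each $z$ with $P_z$. Thus $A_i\in\N[z,o]$ and $B_i\in\N[y,o]$. Set
\[G_1=\sum_{i=1}^k \frac{c_iZ_iA_i}{Y_i},\qquad G_2=\sum_{i=1}^k \frac{c_iY_iB_i}{Z_i},\qquad \Bbbk=\Q(o).\]

\begin{lemma}\label{lem:G}
There are $G\in\Bbbk[y^{\pm1},z^{\pm1}]$, $g_1\in\Bbbk[z^{\pm1}]$ and $g_2\in\Bbbk[y^{\pm1}]$ such that $G_1=g_1G$ and $G_2=g_2G$.
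\end{lemma}
\begin{proof}
Say that the $y$-variables have color $\e_v+1$. Take $t\equiv\e_v$, and write $y,z,o,v$ for $f_y(t-2)$, $f_z(t-1)$, $f_o(t)$, $f_v(t)$. Let $\tau$ be the involution that replaces each $y$ with $P_y/y$. The values at times $t+1$ and $t+2$ are polynomials in $v$ whose coefficients are Laurent polynomials in $y,z,o$. It follows that
\[f_v(t+3)=\frac{G_2\circ\tau}{v}+(\text{a polynomial in $v$ with such coefficients}).\]
Pass to the cluster in which $v$ is replaced by $v'=f_v(t-3)=F_v/v$. The coefficient of $v'$ in $f_v(t+3)$ is $(G_2\circ\tau)/F_v$, so this quotient is a Laurent polynomial. Apply $\tau$ to it. Since $F_v\circ\tau=G_1$, we get $G_2/G_1\in\Bbbk(z)[y^{\pm1}]$. Reversing time gives $G_1/G_2\in\Bbbk(y)[z^{\pm1}]$.

Let $G=\gcd(G_1,G_2)$ in $\Bbbk[y^{\pm1},z^{\pm1}]$. Up to monomials, $G_1/G$ then depends only on $z$, and $G_2/G$ only on $y$. Multiplying $G$ by a Laurent monomial removes the $y$-variables from the first quotient and the $z$-variables from the second.
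\end{proof}

Embed $\Bbbk$ in $\R$ by giving the $o$-variables algebraically independent positive values. The word ``simple'' and the relation $\sim$ now refer to real polynomials in $z$, or in $y$. If a neighbor $u$ of $v$ is not binomial, then $P_u$ is not divisible by any variable. So a variable that divides $A_i$ must divide $P_y$ for some binomial $y\mid Y_i$.

By Lemma~\ref{lem:G} we can write
\[G=\sum_{Y,Z}\frac{m_{Y,Z}}{YZ},\]
where $Y$ runs over the distinct monomials among the $Y_i$, and $Z$ over those among the $Z_i$. We call $(m_{Y,Z})$ the \emph{matrix of $v$}. It may be rescaled at will. For each row $Y$, let $r_Y=\sum_Z m_{Y,Z}/Z$, and let $K_Y$ be the coefficient of $1/Y$ in $G_1$. Then
\begin{equation}\label{eq:rows}
K_Y=g_1r_Y,\qquad K_{Y_i}=Z_iA_i\ \text{ if }Y_i\neq1,\qquad K_1=\sum_{i:\,Y_i=1}c_iZ_i.
\end{equation}
Here and below, ``row $1$'' and ``column $1$'' are those indexed by the monomial $1$, when it occurs.

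The \emph{simple factors} of $K_{Y_i}$, for $Y_i\neq1$, are the simple ones among the $P_y$ with $y\mid Y_i$, counted with multiplicity. The polynomial $K_1$ is its own simple factor if it has two or more terms, and has no simple factors otherwise. In all cases $K_Y$ is $\sim$ to the product of its simple factors. For a nonzero Laurent polynomial $K$ in $z$, let $\mon(K)$ be the monomial that records the lowest exponent of each variable in $K$.

\begin{lemma}\label{lem:matrix}
The following statements, and their analogs for columns, hold.
\begin{enumerate}
\item[(a)] Each row has one or two nonzero entries, and they have the same sign.
\item[(b)] The monomial $\mu=\mon(K_Y)\prod_{Z:\,m_{Y,Z}\neq0}Z$ does not depend on $Y$. It is divisible by every $Z_j$.
\item[(c)] Let $Y\neq Y'$. Each simple factor of $K_Y$ is $\sim$ to $r_Y$ or to a simple factor of $K_{Y'}$. If $r_Y$ has two terms and $r_Y\not\sim r_{Y'}$, then $r_Y$ is $\sim$ to a simple factor of $K_Y$.
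\end{enumerate}
\end{lemma}
\begin{proof}
(a) No row vanishes, by~\eqref{eq:rows}. If $r_Y$ has three or more terms, it is irreducible by Lemma~\ref{lem:simple}(a), and hence is $\sim$ to a simple factor of $K_Y$. But after we clear its denominators, each $Z\neq1$ that occurred in it divides at least two terms, although no variable divides all of them. This is a contradiction.

Suppose that $m_{Y,Z}$ and $m_{Y',Z}$ are nonzero. Choose a translation invariant total order on Laurent monomials in which $1/Z$ is the largest of the $1/Z_j$. Then $m_{Y,Z}/m_{Y',Z}$ is the ratio of the leading coefficients of $K_Y$ and $K_{Y'}$, so it is positive. The same argument applies to two entries of one row.

(b) Since $\mon$ is multiplicative, \eqref{eq:rows} gives $\mu=\mon(g_1)$. The second claim holds because no column vanishes.

(c) By~(a), a row with two nonzero entries is $\sim$ to a simple polynomial. Apply Lemma~\ref{lem:simple}(b) to $K_Yr_{Y'}=K_{Y'}r_Y$.
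\end{proof}

\subsection{Vertices that are not binomial}
Call a non-binomial vertex \emph{inner} if all $Y_i$ and all $Z_i$ differ from $1$.

\begin{lemma}\label{lem:shapes}
If $v$ is neither binomial nor inner, then up to interchanging $y$ and $z$, the polynomial $F_v$ has one of the forms
\[Y_1+Y_2Z_2+Z_3,\qquad Y+Z+c,\qquad Y+Z+Z',\qquad Y+Y'+Z+Z',\]
where all displayed monomials differ from $1$. Consequently, for every non-binomial $v$ and every $y$-variable $y$ adjacent to it, $F_v|_{y=0}$ involves a $z$-variable.
\end{lemma}
\begin{proof}
Let $n$ be the number of terms with $Y_i=1$, let $n'$ be the number with $Z_i=1$, and let $s$ be the number with neither. By symmetry assume $n\geq1$. We claim that $n+s\leq2$.

If $n=1$, then $K_1=c_iZ_i$ is a single term. So row $1$ has one nonzero entry, and $\mu=Z_iZ_j$ for some $j$. Lemma~\ref{lem:matrix}(b) gives $s\leq1$.

If $n\geq2$, then $\mon(K_1)=1$. By Lemma~\ref{lem:matrix}(b),
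\begin{equation}\label{eq:full}
\text{row $1$ has a nonzero entry in every column $Z\neq1$.}
\end{equation}
Thus there are at most two such columns. If there is only one, then $K_1=Z+c$. If there are two, say $Z$ and $Z'$, then $K_1$ is divisible by the two-term polynomial $r_1$. By Lemma~\ref{lem:simple}(a) it has two terms itself, and its Newton segment is parallel to that of $r_1$. Hence $K_1=Z+Z'\sim r_1$. In both cases $n=2$ and $s=0$, which proves the claim.

As $k\geq3$, the claim shows that $n'\geq1$. So $n'+s\leq2$ as well. The listed forms are the only solutions of these inequalities with $k\geq3$. The last assertion follows by inspection.
\end{proof}

Call a neighbor $u$ of $v$ \emph{bare} if $u$ is binomial and $P_u$ involves no $o$-variable.

\begin{lemma}\label{lem:types}
Suppose that $v$ is neither binomial nor inner, and has no bare neighbors. Then $v$ is of one of the following types.
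\begin{itemize}
\item \emph{Corner:} $F_v=y+z+1$, $P_y=z+m$ and $P_z=y+m$ for some nonzero $m\in\N[o]$.
\item \emph{Markov:} $F_v=Y+Z+c$ with $\deg Y=\deg Z=2$. Moreover, $Z$ is a term of $F_y$ for each $y\mid Y$, and $Y$ is a term of $F_z$ for each $z\mid Z$.
\item \emph{Side:} $F_v=Y_1+y_2z_2+Z_3$, and for some $m_{ij}\in\N[o]$ with $m_{12},m_{23}\neq0$ we have
\begin{equation}\label{eq:side}
\begin{aligned}
P_{y_2}&=Z_3+m_{23},&\qquad A_1&=m_{12}Z_3+m_{13}z_2,\\
P_{z_2}&=Y_1+m_{12},& B_3&=m_{23}Y_1+m_{13}y_2.
\end{aligned}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
We use the following observation.
\begin{quote}
$(*)$ If the leading coefficient of $A_i$, as a polynomial in $z$, does not depend on $o$, then all $P_y$ with $y\mid Y_i$ are simple.
\end{quote}
Indeed, the leading coefficient of each $P_y$ is then an integer. If $P_y$ had only one term as a polynomial in $z$, then $y$ would be bare. Note also that if $m$ and $1/m$ both lie in $\N[o]$, then $m=1$. We go through the forms in Lemma~\ref{lem:shapes}.

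\emph{The forms $Y+Z+Z'$ and $Y+Y'+Z+Z'$.} We saw that $r_1\sim Z+Z'$. Scale the matrix so that both nonzero entries of row $1$ equal $1$. Then $g_1=ZZ'$. In the same way, column $1$ is $\sim$ to $Y$ or to $Y+Y'$. So its nonzero entries have a common value $m$, and $mg_2$ is a monomial. These entries are not in row $1$, which already has two nonzero entries. Say that one of them is in row $Y=Y_i$.

The polynomial $A_i=ZZ'r_Y$ has the term $mZZ'$ and at most one other term, which is a multiple of $Z$ or of $Z'$. The polynomial $B_j$ for the term $Z$ has $1/m$ as a coefficient, coming from row $1$. Hence $m=1$. By $(*)$, $A_i$ is a product of simple polynomials. But it is divisible by $Z$ or by $Z'$, so these forms do not occur.

\emph{The form $Y+Z+c$.} Write $G=\alpha+\beta/Z+\gamma/Y+\delta/(YZ)$. By~\eqref{eq:full} and its analog for columns, $\beta,\gamma\neq0$. Let $A$ and $B$ be the polynomials obtained from $Y$ and $Z$. By~\eqref{eq:rows}, $\alpha Z+\beta$ divides $Z+c$. Similarly $\alpha Y+\gamma$ divides $Y+c$, and
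\[A=(Z+c)\,\frac{\gamma Z+\delta}{\alpha Z+\beta},\qquad B=(Y+c)\,\frac{\beta Y+\delta}{\alpha Y+\gamma}.\]

If $\alpha\neq0$, scale so that $\alpha=1$. Then $\beta=\gamma=c$, $A=cZ+\delta$ and $B=cY+\delta$. By $(*)$ we have $\delta\neq0$, and by Lemma~\ref{lem:simple}(b) each of $A$ and $B$ has just one factor. Thus $Y=y$, $Z=z$ and $P_y=cz+\delta$. Nonconstant terms have coefficient $1$, so $c=1$ and $v$ is a corner.

If $\alpha=0$, the leading coefficients of $A$ and $B$ are $\gamma/\beta$ and $\beta/\gamma$. So we may take $\beta=\gamma=1$. Then $A=(Z+c)(Z+\delta)$ and $B=(Y+c)(Y+\delta)$. By $(*)$ and Lemma~\ref{lem:simple}(b), these four factors are the polynomials $P_u$ for the variables $u$ of $Y$ and $Z$. So $v$ is a Markov vertex.

\emph{The form $Y_1+Y_2Z_2+Z_3$.} Row $1$ has a single nonzero entry $a$. By Lemma~\ref{lem:matrix}(b) it lies in column $Z_2$, and $\mu=Z_2Z_3$. This also forces $m_{Y_2,Z_2}=0$. Similarly, column $1$ has a single nonzero entry $b$, in row $Y_2$. Thus $g_1=Z_2Z_3/a$ and $g_2=Y_1Y_2/b$. With $m_{ij}=m_{Y_i,Z_j}$ we get
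\[\begin{aligned}
aA_2&=bZ_3+m_{23},&\qquad aA_1&=m_{12}Z_3+m_{13}Z_2,\\
bB_2&=aY_1+m_{12},& bB_3&=m_{23}Y_1+m_{13}Y_2.
\end{aligned}\]
Both $b/a$ and $a/b$ lie in $\N[o]$, so we may take $a=b=1$. By $(*)$ and Lemma~\ref{lem:simple}(b), $m_{23},m_{12}\neq0$, and $Y_2$ and $Z_2$ are single variables.
\end{proof}

For an inner vertex the matrix has size $k\times k$, and we write $m_{ij}=m_{Y_i,Z_j}$.

\begin{lemma}\label{lem:inner}
Let $v$ be an inner vertex.
\begin{enumerate}
\item[(a)] If $m_{ij}=0$ and $i\neq j$, then each variable of $Z_j$ is adjacent to a binomial variable of $Y_i$, and each variable of $Y_i$ is adjacent to a binomial variable of $Z_j$.
\item[(b)] If row $Y_i$ has no zero off the diagonal, then $k=3$, $m_{ii}=0$, and there is $y_i\mid Y_i$ such that $P_{y_i}$ is a scalar multiple of $m_{ij}Z_l+m_{il}Z_j$, where $\{i,j,l\}=\{1,2,3\}$. Likewise, if column $Z_j$ has no zero off the diagonal, there is $z_j\mid Z_j$ such that $P_{z_j}$ is a scalar multiple of $m_{ij}Y_l+m_{lj}Y_i$.
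\end{enumerate}
\end{lemma}
\begin{proof}
In~(a), Lemma~\ref{lem:matrix}(b) gives $Z_j\mid A_i$ and $Y_i\mid B_j$. In~(b), Lemma~\ref{lem:matrix}(a) gives $k=3$ and $m_{ii}=0$. It also shows that the three rows cannot all have the same support, so Lemma~\ref{lem:matrix}(c) provides $y_i$.
\end{proof}

\subsection{Binomial vertices}
\begin{lemma}\label{lem:binomial}
Let $F_v=Y_1Z_1+cY_2Z_2$, and suppose that some $y\mid Y_1$ is not binomial. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a non-binomial $y'\mid Y_2$ such that $P_{y'}$ and $P_y$ involve the same $z$-variables.
\item[(ii)] $Y_2\neq1$, $Z_1\neq1$, and every variable of $Z_1$ occurs in $P_y$.
\item[(iii)] $F_v=Y_1+Z_2$, and $Z_2$ divides a term of $P_y$. Each of $Y_1$ and $Z_2$ contains a binomial variable. There is a non-binomial $z\mid Z_2$ such that $Y_1$ divides a term of $P_z$.
\end{enumerate}
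In particular, if $v$ is a bare neighbor of $y$, that is, if $Y_2=1$, then~\textup{(iii)} holds.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:shapes} applied at $y$, the polynomial $P_y$ involves a $z$-variable. So it is a simple factor of $K_{Y_1}$. If~(i) fails, Lemma~\ref{lem:matrix}(c) gives $P_y\sim r_{Y_1}$. Thus $Z_1\neq Z_2$, both entries of row $Y_1$ are nonzero, and $P_y=pZ_1+qZ_2$ with nonzero $p,q\in\Bbbk$. Also $\mu=Z_1^2Z_2\mon(A_1)$.

Suppose $Z_1\neq1$. If $Y_2=1$, then $K_1=cZ_2$ and $\mu\in\{Z_1Z_2,Z_2^2\}$, a contradiction. So~(ii) holds.

Suppose $Z_1=1$. The coefficient of $z^0$ in $G_2$ is the single term $Y_1$. So the only nonzero entry of column $1$ is in row $Y_1$, and both entries of column $Z_2$ are nonzero. Lemma~\ref{lem:matrix}(b) for rows and for columns gives
\[Z_2\mon(A_1)=Z_2^2\mon(A_2),\qquad Y_1^2=Y_1Y_2^2\mon(B_2).\]
Hence $Y_2=1$, $Z_2\mid A_1$ and $Y_1\mid B_2$. This provides the two binomial variables. Lemma~\ref{lem:matrix}(c) for column $Z_2$ provides $z$.
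\end{proof}

\section{Flat surfaces}

\begin{proposition}\label{prop:flat}
Suppose that the system has a subadditive labeling $\la$ and no binomial vertices. Then either all of its vertices are Markov vertices, or it is the cube recurrence on a flat surface.
\end{proposition}
\begin{proof}
There are no bare neighbors, so each vertex is a corner, Markov, side or inner vertex. By Lemma~\ref{lem:inner}, the matrix of an inner vertex has no zeros off the diagonal, and $k=3$. Thus every $F_v$ has exactly three terms.

\emph{Side vertices.} In~\eqref{eq:side}, $A_1$ is not divisible by a variable, so $m_{13}\neq0$. By Lemma~\ref{lem:simple}(b), exactly one factor $P_y$ of $A_1$ involves $z$. Any other factor would be a two-term polynomial in $o$ dividing $m_{12}$. This is impossible, because $m_{12}=P_{z_2}-Y_1$ is a single term. So $Y_1=y_1$ is a single variable, and likewise $Z_3=z_3$.

\emph{Markov vertices.} A neighbor of a Markov vertex has a term of degree two whose variables all have the same color. Corner, side and inner vertices have no such terms. By connectedness, either all vertices are Markov or none is. Assume the latter. Then every $F_u$ is a sum of three monomials.

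\emph{Inner vertices.} Let $v$ be inner, and take $y_i$ and $z_j$ from Lemma~\ref{lem:inner}(b). The ratio of two nonzero entries in one row or column is a Laurent monomial in $o$. So we can scale the six entries $m_{ij}$, $i\neq j$, to be monomials with no common factor. Then $m_{ij}Z_l+m_{il}Z_j=\kappa_iP_{y_i}$, where $\kappa_i=\gcd(m_{ij},m_{il})$. By~\eqref{eq:rows},
\[A_i/P_{y_i}=\kappa_i\,g_1/(Z_1Z_2Z_3).\]
The three left sides are polynomials in $z,o$ that are not divisible by any variable, and their ratios are Laurent monomials. So they are equal. Hence $\kappa_1=\kappa_2=\kappa_3$, and this common value is $1$. Together with the same argument for columns, this gives
\begin{equation}\label{eq:hexagon}
P_{y_i}=m_{ij}Z_l+m_{il}Z_j,\qquad P_{z_j}=m_{ij}Y_l+m_{lj}Y_i.
\end{equation}
When all variables are set to $1$, the polynomial $A_i/P_{y_i}$ becomes $2^{\deg Y_i-1}$. Thus the three $Y_i$ have the same degree, and so do the three $Z_j$.

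We claim that these degrees equal $1$. Fix a color $\e$. Let $T$ be the set of inner vertices whose terms have degree at least two in the variables of color $\e$. No vertex of $T$ has color $\e$. For $v\in T$, let the $y$-variables be those of color $\e$. By~\eqref{eq:hexagon}, each $F_{z_j}$ has a term of degree at least two in these variables. So $z_j$ is not a corner or a side vertex, and $z_j\in T$. Thus
\begin{equation}\label{eq:T}
\text{for $v\in T$, each term of $F_v$ contains a vertex of $T$.}
\end{equation}
Suppose $T\neq\emptyset$, and choose $v\in T$ with the least $\la_v$. Apply~\eqref{eq:T} to the term $m_{12}Y_3$ of $F_{z_2}$. It shows that $m_{12}$ contains a vertex of $T$. So the term $m_{12}Z_3$ of $F_{y_1}$ has weight at least $2\la_v$, and $\la_{y_1}\geq\la_v$. Since $\deg Y_1\geq2$, the weight of $Y_1Z_1$ exceeds $\la_{y_1}+\la_{z_1}\geq2\la_v$. This contradiction proves the claim.

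\emph{The surface.} Each $F_v$ now has one of the forms
\[y_1z_1+y_2z_2+y_3z_3,\qquad y_1+y_2z_2+z_3,\qquad y+z+1.\]
Call $\{v,y,z\}$ a \emph{face} if $y$ and $z$ are neighbors of $v$ of different colors that lie in different terms of $F_v$. By Lemma~\ref{lem:types} and~\eqref{eq:hexagon}, $z$ then occurs in $P_y$, and $y$ occurs in $P_z$. So the definition of a face is symmetric in its three vertices. In the simplicial complex generated by the faces, the link of $v$ is, respectively, the hexagon $y_1z_2y_3z_1y_2z_3$, the path $z_2y_1z_3y_2$, or the edge $yz$. Hence this complex is a flat surface, and $F_v$ is given by~\eqref{eq:flat}.
\end{proof}

\section{Periodicity}

\subsection{Systems with vertices of both kinds}
\begin{proposition}\label{prop:mixed}
If the system has a strictly subadditive labeling $\la$, then either all of its vertices are binomial or none is.
\end{proposition}
\begin{proof}
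Suppose otherwise, so that some non-binomial vertex has a binomial neighbor. Call three mutually adjacent vertices a \emph{mixed triangle with apex $a$} if $a$ is one of them and is not binomial, the other two lie in different terms of $F_a$, and at least one of those two is binomial. Let $S$ be the set of all vertices of mixed triangles. Cases~2--5 below apply to any non-binomial vertex with a binomial neighbor, and each of them exhibits a mixed triangle. So $S\neq\emptyset$. Put $\la_0=\min_{u\in S}\la_u$.

We show that for each $v\in S$, some term of $F_v$ has weight at least $2\la_0$. This contradicts strict subadditivity at a vertex where the minimum is attained. A term that contains two vertices of $S$ always suffices. Note that every non-binomial vertex of $S$ has a binomial neighbor.

\emph{Case 1: $v$ is binomial.} Take a mixed triangle $\{y,v,u\}$ with apex $y$, and use the notation of Lemma~\ref{lem:binomial}. Then $u$ is a $z$-variable that occurs in $P_y$. If $u\mid Z_1$, the term $Y_1Z_1$ contains $y,u\in S$. So let $u\mid Z_2$. In case~(i) of the lemma, the triangle $\{y',v,u\}$ is mixed, and the term $Y_2Z_2$ contains $y'$ and $u$. In case~(ii), any $z\mid Z_1$ gives a mixed triangle $\{y,v,z\}$, and $Y_1Z_1$ contains $y$ and $z$. In case~(iii), a binomial $w\mid Y_1$ gives a mixed triangle $\{z,v,w\}$ with apex $z$, and $Y_1$ contains $y$ and $w$.

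In the remaining cases $v$ is not binomial and has a binomial neighbor. All mixed triangles used there have apex $v$.

\emph{Case 2: $v$ has a bare neighbor $w$.} Apply Lemma~\ref{lem:binomial}(iii) at $w$. It gives two distinct neighbors of $w$ that lie in one term of $F_v|_{w=0}$. Each of them forms a mixed triangle with $v$ and $w$, so this term suffices.

If $v$ has no bare neighbor, then by Lemma~\ref{lem:types} it is an inner or a side vertex. Indeed, the proof of that lemma shows that all $P_u$ are simple at a corner or a Markov vertex, so these have no binomial neighbors.

\emph{Case 3: $v$ is inner and $m_{ij}=0$ for some $i\neq j$.} By Lemma~\ref{lem:inner}(a), both $Y_i$ and $Z_j$ contain binomial variables. Choose $l\neq i,j$. If row $Y_l$ has a zero off the diagonal, then the variables of $Y_l$ lie in $S$ by the same lemma. If not, the vertex $y_l$ of Lemma~\ref{lem:inner}(b) is adjacent to a binomial variable of $Z_j$, so $y_l\in S$. In the same way $Z_l$ contains a vertex of $S$. So the term $Y_lZ_l$ suffices.

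\emph{Case 4: $v$ is inner and its matrix has no zero off the diagonal.} We may assume that a binomial $w$ divides $Y_1$. By Lemma~\ref{lem:inner}(b), $Y_1$ also contains a non-binomial $y_1$, and $z_2,z_3$ are adjacent to $w$. So $v,w,z_2,z_3\in S$. By Lemma~\ref{lem:matrix}(b), the three monomials $\mon(A_i)$ are equal. If $z_2\mid P_w$, then $z_2\mid A_3$. So a binomial variable of $Y_3$ is adjacent to $z_2$ and lies in $S$, and the term $Y_3Z_3$ suffices. The case $z_3\mid P_w$ is the same. Otherwise $v$, $z_2$ and $z_3$ lie in one term of $F_w$. Then
\begin{equation}\label{eq:threehalves}
\la_w\geq\tfrac32\la_0,\qquad \la_{y_1}\geq\tfrac12\la_v\geq\tfrac12\la_0,
\end{equation}
so $Y_1$ has weight at least $2\la_0$.

\emph{Case 5: $v$ is a side vertex with no bare neighbor.} By~\eqref{eq:side}, $y_2$ and $z_2$ are not binomial. By symmetry assume that a binomial $w$ divides $Y_1$. It is adjacent to $z_2$, so $v,w,z_2\in S$. If $Z_3$ contains a binomial variable, then $y_2\in S$ for the same reason, and the term $y_2z_2$ suffices. Otherwise $B_3$ is not divisible by a variable, so $m_{13}\neq0$ and $A_1$ is simple. Hence $Y_1$ contains a non-binomial $y_1$, and $P_w$ involves no $z$-variable. As $w$ occurs in $B_3$, it is adjacent to some $z_3\mid Z_3$, and $z_3\in S$. Thus $v$, $z_2$ and $z_3$ lie in one term of $F_w$, and~\eqref{eq:threehalves} applies again.
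\end{proof}

\subsection{The proof of Theorem~\ref{thm:periodic}}
The implication (3)$\Rightarrow$(1) is Theorem~\ref{thm:Gal}.

For (1)$\Rightarrow$(2), set all initial variables equal to $1$. All values become positive integers. Let $\la_v\geq0$ be the sum of $\log f_v(t)$ over one period. The right side of~\eqref{eq:rec} is strictly larger than each of its monomials. Taking logarithms and summing over a period shows that $2\la_v$ exceeds the weight of each term of $F_v$. In particular $\la_v>0$.

For (2)$\Rightarrow$(3), Proposition~\ref{prop:mixed} shows that there are no binomial vertices, so Proposition~\ref{prop:flat} applies. If $\la_v$ is the least label, then every term of $F_v$ has degree at most one. So $v$ is not a Markov vertex, the system is the cube recurrence on a flat surface, and $v$ lies in only one face. Hence the surface is a triangle.\qed

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
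Here $F_v$ is the sum, over the three lattice lines through $v$, of the product of the neighbors of $v$ in $\Omega$ on that line. If all vertices are binomial, then $\Omega$ is a segment. At its endpoint $F_v=y+2$ and $P_y=2$. So $G_1=2/y+2$ and $G_2=y+2$, contrary to Lemma~\ref{lem:G}. Thus some vertex is not binomial.

For large $C$, the labeling $\la_v=C-|v|^2$ is strictly subadditive. By Theorem~\ref{thm:periodic}, the graph on $\Omega$ is isomorphic to the graph of a flat triangle. Three mutually adjacent lattice points span a unit triangle, so this isomorphism extends, face by face, to an isometry.
\end{proof}

\section{Integrability}

\begin{lemma}\label{lem:entropy}
A system of zero algebraic entropy has a subadditive labeling.
\end{lemma}
\begin{proof}
For a nonzero Laurent polynomial $f$, let $d(f)$ be the sum, over all variables, of the highest exponent of the variable in $f$ minus the lowest one. Then $d(fg)=d(f)+d(g)$. If $f\geq g>0$ on the positive orthant, then $d(f)\geq d(g)$, as one sees by sending one variable at a time to $0$ and to $\infty$. All values are positive on that orthant. So for each term $c\prod x_u^{a_u}$ of $F_v$, the numbers $d_v(t)=d(f_v(t))\geq0$ satisfy
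\[d_v(t+3)+d_v(t)\geq\sum_u a_ud_u(t_u),\]
with $t_u$ as in~\eqref{eq:rec}.

The series $U_v(s)=\sum_{t\geq0}d_v(t)s^t$ converge for $0<s<1$. They are not all zero, since the first value that is computed is not a monomial. Multiply the inequality by $s^{t+3}$ and sum over $t\geq0$. As $d_u(\e_u)=0$, we get $2U_v(s)\geq s^2\sum a_uU_u(s)$. Divide the vector $(U_v(s))_{v\in V}$ by the sum of its entries, and let $\la$ be a limit point as $s\to1$. Then $\la$ is nonnegative and nonzero, and satisfies all the required inequalities. If $\la_v=0$, these inequalities force $\la_u=0$ for every neighbor $u$ of $v$. By connectedness, $\la$ is positive.
\end{proof}

\begin{lemma}\label{lem:monic}
Let $R=\Z[x_v^{\pm1}:v\in V]$. A sequence in $R$ that eventually satisfies a nontrivial linear recurrence over $R$ also eventually satisfies a monic one. Hence its degrees grow at most linearly, and its values at $x_v=1$ grow at most exponentially.
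\end{lemma}
\begin{proof}
Let the recurrence have order $M$ and hold from index $\ell_0$ on. Its solutions $(a_\ell)_{\ell\geq\ell_0}$ in $R$ form a module that embeds in $R^M$. This module is finitely generated because $R$ is Noetherian. The shift is an endomorphism of it, so the shift satisfies a monic polynomial over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrable}]
(1) Suppose that the entropy is zero. By Lemma~\ref{lem:entropy} and Proposition~\ref{prop:flat}, we only need to exclude the case when all vertices are Markov. In that case substitute $x_v=\xi^{\e_v}$. The leading coefficients in $\xi$ are positive, so the highest exponent of $\xi$ in $f_v(t)$ is a number $D(t)$ that depends only on $t$ and satisfies
\[D(t+3)+D(t)=2\max\big(D(t+2),D(t+1),0\big).\]
This gives $0,1,2,4,7,12,\dots$, the Fibonacci numbers minus one. So the degrees grow exponentially, a contradiction.

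Conversely, triangles and annuli are linearizable by Theorem~\ref{thm:Gal}. The values on a M\"obius band are obtained from those on its orientation cover, an annulus, by identifying variables. The monic recurrences of Lemma~\ref{lem:monic} survive this substitution, so M\"obius bands are linearizable too. By the same lemma, all these systems have zero entropy.

The values on a torus or a Klein bottle are obtained by identifying variables in the cube recurrence on the whole lattice. There $f_v(t)$ involves $O(t^2)$ variables, and by~\cite{CS} all exponents lie between $-1$ and $4$. So the degrees are $O(t^2)$, as in~\cite[Theorem~2.12]{Gal}.

(2) We have just proved one direction. A linearizable system has zero entropy by Lemma~\ref{lem:monic}, so by~(1) it is the cube recurrence on a flat surface. If this surface has no boundary, then setting all $x_v=1$ gives $f_v(t)=3^{\lfloor(t-1)^2/4\rfloor}$. This contradicts Lemma~\ref{lem:monic}. So the surface is a triangle, an annulus or a M\"obius band.
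\end{proof}

\end{document}
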